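\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\numberwithin{equation}{section}
\allowdisplaybreaks[4]
\newcommand{\E}{\mathbb E}
\newcommand{\topt}{t_{\mathrm{opt}}}

\begin{document}

\title[The full hypercontractive phase diagram]{The full hypercontractive phase diagram of the three-point path}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cao, Fan, Han, Qiu and Wang showed that, for a weighted three-point path, the validity of
\[
\topt(p,q)=\frac12\log\frac{q-1}{p-1}
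\]
can depend on the exponents, and they located the transition when one exponent equals $2$. We locate it for all $1<p<q<\infty$: the identity holds if and only if one explicit inequality does. The resulting diagram contains a re-entrant transition, in which the identity holds, fails, and holds again as $q$ increases with $p$ fixed. We also solve the $(2,q)$ problem for all reflection-symmetric three-state chains with odd gap eigenspace, and we decide which of these chains have a phase transition.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivations and main results}
Consider an irreducible reversible Markov chain on a finite set, with generator $Q$ and semigroup $P_t=e^{tQ}$, in which time is scaled so that the spectral gap equals one. All norms and expectations refer to the stationary law. For $1<p<q<\infty$, testing on nearly constant functions gives
\[
\topt^{(Q)}(p,q):=\inf\{t\ge0:\|P_t\|_{p\to q}\le1\}
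\ \ge\
\tau(p,q):=\frac12\log\frac{q-1}{p-1}.
\]
We call the pair $(p,q)$ \emph{sharp} when equality holds, that is, when $\|P_{\tau(p,q)}\|_{p\to q}=1$. On the symmetric two-point space every pair is sharp \cite{Bonami,Beckner,Gross}. In general, Gross's theorem (\cite{Gross}, see also \cite[Theorem~3.5]{DS}) makes three statements equivalent: every pair is sharp; every pair $(2,q)$ is sharp; the logarithmic Sobolev constant attains the bound given by the spectral gap.

Following Cao, Fan, Han, Qiu and Wang \cite{CFHQW}, a chain has a \emph{phase transition} if some pairs are sharp and others are not. Their examples belong to the following family on $\{-1,0,1\}$. For $0<c<1$ and $1<a\le1/(1-c)$, let $Q_{a,c}$ have the jump rates
\[
Q_{a,c}(0,\pm1)=\frac{ac}2,\qquad
Q_{a,c}(\pm1,0)=a(1-c),\qquad
Q_{a,c}(\pm1,\mp1)=\frac{1-a(1-c)}2 .
\]
The stationary law gives mass $1-c$ to $0$ and $c/2$ to each of $\pm1$, and the spectrum is $\{0,-1,-a\}$. These are all the reflection-symmetric chains on three points whose gap eigenspace is spanned by the odd function \cite[Proposition~2.3]{CFHQW}. The boundary case
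\[
Q_a:=Q_{a,\,1-1/a},\qquad a>1,
\]
is the \emph{three-point path}, which has no jumps between $-1$ and $1$.

It is proved in \cite{CFHQW} that $Q_a$ has a phase transition exactly for $3/2<a<7/4$, and that the pair $(2,q)$ is then sharp precisely when $q$ is at least an explicit threshold. This describes the set of sharp pairs along one line of the $(p,q)$-plane and along its dual line. Our first result describes the whole set. We use the coordinates
\begin{equation}\label{eq:td}
t=\tau(p,q)\in(0,\infty),\qquad d=\frac12\log\bigl((p-1)(q-1)\bigr)\in\mathbb R,
\end{equation}
in which duality is the reflection $d\mapsto-d$.

\begin{maintheorem}\label{thm:A}
Let $a>1$ and $1<p<q<\infty$. Then $\topt^{(Q_a)}(p,q)=\tau(p,q)$ if and only if
\begin{equation}\label{eq:criterion}
\frac{4a-6}{3}\,\sinh t\,\sinh\bigl((a-1)t\bigr)
\ \ge\
\cosh\bigl((2-a)t\bigr)-1+\frac{\cosh t-\cosh\bigl((a-1)t\bigr)}{\cosh d}.
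\end{equation}
If $3/2<a<7/4$ and \eqref{eq:criterion} holds, then $\|P_tf\|_q<\|f\|_p$ for every nonconstant $f$.
\end{maintheorem}

The diagram has features that are not visible on the line $p=2$, among them a third critical parameter $a=8/5$.

\begin{corollary}\label{cor:shape}
The paths $Q_a$ have the following properties.
\begin{enumerate}
\item Let $3/2<a<7/4$. There is an even function $t_a:\mathbb R\to[0,\infty)$, nonincreasing in $|d|$, such that a pair is sharp if and only if $t\ge t_a(d)$. Moreover,
\[
t_a(d)=0\quad\Longleftrightarrow\quad(5a-8)\cosh d\ge3(2-a).
\]
Thus the non-sharp pairs form a bounded subset of the $(t,d)$-plane if and only if $a>8/5$.
\item For any $2\le p<q_0<\infty$ there is a unique $a\in(3/2,7/4)$ such that $(p,q)$ is sharp if and only if $q\ge q_0$.
\item \emph{(Re-entrance.)} For every $a\in(8/5,7/4)$ there is $p\in(1,2)$ such that $(p,q)$ is sharp for all $q$ close to $p$ and for all large $q$, but is not sharp for some $q$ in between.
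\end{enumerate}
\end{corollary}

The case $p=2$ of (2) is the prescribed-threshold theorem of \cite{CFHQW}. Our second result keeps one exponent equal to $2$ and removes the restriction to paths. Put
\[
\ell=\Bigl|\log\frac c{1-c}\Bigr|,\qquad
a_c=\max\Bigl\{\frac4{1+3c},\ \frac{\ell}{2|2c-1|}\Bigr\},\qquad q'=\frac q{q-1}.
\]
At $c=1/2$, expressions involving $\ell$ are understood as limits.

\begin{maintheorem}\label{thm:B}
Let $0<c<1$ and $1<a\le1/(1-c)$. For $q>2$ and $t=\frac12\log(q-1)$, the pair $(2,q)$ is sharp for $Q_{a,c}$ if and only if both
\begin{equation}\label{eq:B1}
\frac{\tanh t}{\tanh((a-1)t)}\le\frac{1+3c}{3(1-c)}
\end{equation}
and
\begin{equation}\label{eq:B2}
(q-1)^{-a}\le\frac{\sinh(\ell/q)}{\sinh(\ell/q')}
\end{equation}
hold. Furthermore, exactly one of the following cases occurs.
\begin{enumerate}
\item $c\le1/3$, and no pair $1<p<q<\infty$ is sharp.
\item $c>1/3$ and $a<a_c$, and there is $q_0\in(2,\infty)$ such that $(2,q)$ is sharp if and only if $q\ge q_0$.
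\item $a\ge a_c$, and every pair $1<p<q<\infty$ is sharp.
\end{enumerate}
In particular, $Q_{a,c}$ has a phase transition if and only if $c>1/3$ and $a<a_c$.
\end{maintheorem}

Condition \eqref{eq:B1} comes from the Taylor expansion at the constants. Condition \eqref{eq:B2} comes from even functions far from the constants, and it can be the decisive one. For example, when $c=9/10$ and $a=5/4$, condition \eqref{eq:B1} holds for every $q$, yet the chain has a phase transition.

\subsection{Comparison with earlier results}
The closest work is \cite{CFHQW}. It already contains the fourth-order expansion for $Q_a$ at a general pair, with a discriminant $\Delta(a,p,q)$ that is used there to exclude sharp pairs for $a\le3/2$. Inequality \eqref{eq:criterion} is a rewriting of $\Delta(a,p,q)\le0$, so the necessity in Theorem~\ref{thm:A} is essentially due to \cite{CFHQW}. The new assertion is sufficiency, which \cite{CFHQW} proves for $q=2$, where the output norm is a quadratic form.

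For $a\ge7/4$ every pair is sharp for $Q_a$. This follows from the logarithmic Sobolev constants computed by Chen, Liu and Saloff-Coste \cite{CLS}; see \cite[Proposition~6.1]{CFHQW}. The constant in \eqref{eq:B2} is Oleszkiewicz's constant for the biased two-point space \cite{Ole}. For general exponents on biased two-point spaces and on $\mathbb Z_3$, where no pair is sharp, see \cite{Wolff,Z3}.

As in \cite{CLS,Wolff,CFHQW}, we study the Euler--Lagrange equation, and our hyperbolic coordinates are adapted from \cite{CFHQW}. The new step is to read a solution as a \emph{periodic orbit} of a planar flow with two jumps per period. A Lyapunov function then rules out such orbits. The relevant integral over one period reproduces \eqref{eq:criterion} exactly, so the argument loses nothing on the transition curve.

\begin{remark*}
Theorems~\ref{thm:A} and~\ref{thm:B} suggest that, for every $Q_{a,c}$ and every pair, the fourth-order obstruction and the even functions are the only obstructions to sharpness. We do not prove this common generalization. We also do not treat chains outside the family $Q_{a,c}$.
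\end{remark*}

\section{Extremizers on three states}\label{sec:prelim}

Throughout, $t$ and $d$ are given by \eqref{eq:td}, and
\[
b=a-1,\qquad r=e^{-t},\qquad \rho=e^{-bt},\qquad
\alpha=\sqrt{p-1},\qquad\beta=\sqrt{q'-1}=\frac1{\sqrt{q-1}}.
\]
Thus $\alpha\beta=r$ and $\alpha/\beta=e^d$. The semigroup $P_u$ of $Q_{a,c}$ multiplies odd functions by $e^{-u}$ and even mean-zero functions by $e^{-au}$.

\subsection{The Euler--Lagrange equation}
An \emph{extremizer} is a function $f\ne0$ with $\|P_tf\|_q=\|P_t\|_{p\to q}\|f\|_p$. Extremizers exist by compactness. If $f$ is one, so is $|f|$, because $|P_tf|\le P_t|f|$.

\begin{lemma}\label{lem:EL}
Let $f\ge0$ be an extremizer and put $g=(P_tf)^{q-1}$. Then $f,g>0$ and, for some $\lambda>0$,
\begin{equation}\label{eq:EL}
P_tf=g^{\beta^2},\qquad P_tg=\lambda f^{\alpha^2}.
\end{equation}
\end{lemma}

\begin{proof}
All entries of $P_t$ are positive, so $g>0$. Let $\kappa=\|P_t\|_{p\to q}=\|P_t\|_{q'\to p'}$. Then
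\[
\kappa\|f\|_p\|g\|_{q'}=\langle P_tf,g\rangle=\langle f,P_tg\rangle
\le\|f\|_p\|P_tg\|_{p'}\le\kappa\|f\|_p\|g\|_{q'}.
\]
Equality in H\"older's inequality makes $f^{p-1}$ proportional to the positive function $P_tg$.
\end{proof}

\subsection{Logarithmic coordinates}
For a positive function $f$, set
\begin{equation}\label{eq:coords}
s(f)=\frac12\log\frac{f(1)}{f(-1)},\qquad
\zeta(f)=\frac12\log\frac{f(1)f(-1)}{f(0)^2}.
\end{equation}
These two numbers determine $f$ up to a positive factor, and both are multiplied by $\gamma$ when $f$ is replaced by $f^\gamma$. The function $f$ is even when $s=0$ and constant when $s=\zeta=0$. The semigroup preserves the sign of $s$.

\section{The local obstruction}\label{sec:local}

Define
\begin{equation}\label{eq:R}
R_a(t,d)=\frac{\cosh((1-b)t)-1}{\sinh t\,\sinh bt}
+\frac{\cosh t-\cosh bt}{\cosh d\,\sinh t\,\sinh bt}
\end{equation}
and
\[
\Gamma_{a,c}(t,d)=\frac4{3(1-c)}-2-R_a(t,d),\qquad
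\Gamma_a(t,d)=\frac{4a-6}3-R_a(t,d).
\]
Then $\Gamma_a=\Gamma_{a,1-1/a}$, and \eqref{eq:criterion} reads $\Gamma_a(t,d)\ge0$. The next statement extends the expansion of \cite[Section~3]{CFHQW} from $Q_a$ to $Q_{a,c}$.

\begin{proposition}\label{prop:local}
If $(p,q)$ is sharp for $Q_{a,c}$, then $\Gamma_{a,c}(t,d)\ge0$.
\end{proposition}

\begin{proof}
Let $\varphi(j)=j/\sqrt c$ for $j\in\{-1,0,1\}$, and put $\psi=\varphi^2-1$ and $C=(1-c)/c$. Then
\[
P_t\varphi=r\varphi,\quad P_t\psi=r\rho\psi,\quad
\E\varphi^2=1,\quad\E\psi^2=\E\varphi^2\psi=C,\quad\E\varphi^4=1+C.
\]
Write $\alpha=e^x$ and $\beta=e^y$, so that $x+y=-t$ and $x-y=d$. For real $X,Y$ consider
\[
f=1+\alpha^{-1}(\varepsilon\varphi+\varepsilon^2X\psi),\qquad
g=1+\beta^{-1}(\varepsilon\varphi+\varepsilon^2Y\psi).
\]
We have $\langle P_tf,g\rangle=1+\varepsilon^2+\rho CXY\varepsilon^4$, and Taylor's formula gives
\[
\log\|f\|_p=\frac{\varepsilon^2}2+\varepsilon^4\Bigl[\frac C2X^2+CX\sinh x
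+\frac{1+C}{24}\Bigl(\alpha^2+\frac2{\alpha^2}-3\Bigr)-\frac{1+\alpha^2}8\Bigr]+O(\varepsilon^5).
\]
The same formula holds for $\log\|g\|_{q'}$ with $(Y,y,\beta)$ in place of $(X,x,\alpha)$. Since $\alpha^{\pm2}+\beta^{\pm2}=2e^{\mp t}\cosh d$, we obtain
\[
\log\bigl(\|f\|_p\|g\|_{q'}\bigr)-\log\langle P_tf,g\rangle=W(X,Y)\,\varepsilon^4+O(\varepsilon^5),
\]
where
\begin{align*}
W(X,Y)={}&C\Bigl[\frac{X^2+Y^2}2-\rho XY+X\sinh x+Y\sinh y\Bigr]\\
&+\frac{4+C}{12}\sinh t\cosh d+\frac C4(\cosh t\cosh d-1).
\end{align*}
Sharpness forces $W\ge0$. The minimum of the square bracket over $X,Y$ is
\[
-\frac{\sinh^2x+\sinh^2y+2\rho\sinh x\sinh y}{2(1-\rho^2)}
=-\frac{(\cosh t\cosh d-1)(1+\coth bt)}4-\frac{\cosh t-\cosh d}{4\sinh bt}.
\]
Using $\cosh t\cosh bt=\cosh((1-b)t)+\sinh t\sinh bt$, we find
\[
\min W=\frac C4\sinh t\cosh d\,\Bigl(\frac{4+C}{3C}-1-R_a(t,d)\Bigr)
=\frac C4\sinh t\cosh d\;\Gamma_{a,c}(t,d).\qedhere
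\]
\end{proof}

\begin{remark*}
The discriminant of \cite{CFHQW} is $\Delta(a,p,q)=-\frac12(1+e^{2d})(1-r^2)(1-\rho^2)\Gamma_a(t,d)$. This identity is not used below.
\end{remark*}

\section{Elementary analysis of the sign of \texorpdfstring{$\Gamma_a$}{Gamma}}

\begin{lemma}\label{lem:sign}
\leavevmode
\begin{enumerate}
\item For $1<a<2$, we have $R_a(t,d)>0$, and $\Gamma_a(t,d)$ is strictly increasing in $a$.
\item For $3/2\le a<2$, the function $\Gamma_a$ is strictly increasing in $t>0$ and in $|d|$, and it tends to $(4a-6)/3$ as $t\to\infty$, uniformly in $d$. It extends to a smooth function on $\mathbb R^2$ that is even in $t$, with
\begin{equation}\label{eq:Gamma0}
\Gamma_a(0,d)=\frac a{6(a-1)}\Bigl(5a-8-\frac{3(2-a)}{\cosh d}\Bigr).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
For $0<b<1$, both numerators in \eqref{eq:R} are positive and decreasing in $b$, while the denominators increase. This gives (1). For (2), factor
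\[
R_a(t,d)=\frac{2\sinh\frac{(1-b)t}2}{\sinh bt}
\Biggl(\frac{\sinh\frac{(1-b)t}2}{\sinh t}+\frac1{\cosh d}\cdot\frac{\sinh\frac{(1+b)t}2}{\sinh t}\Biggr).
\]
When $1/2\le b<1$, each of the three quotients has the form $\sinh(\gamma_1t)/\sinh(\gamma_2t)$ with $0<\gamma_1<\gamma_2$. Such a quotient is smooth and even, and it decreases strictly from $\gamma_1/\gamma_2$ to $0$ on $[0,\infty)$. All assertions follow.
\end{proof}

\section{From local to global}

\subsection{The path: arbitrary exponents}

\begin{proposition}\label{prop:global}
Let $3/2<a<7/4$ and $\Gamma_a(t,d)\ge0$. Then every positive solution $(f,g)$ of \eqref{eq:EL} for $Q_a$ is constant.
\end{proposition}

We first describe the periodic orbit and construct a weight along it. The inequalities that make the Lyapunov function work are proved in Appendix~\ref{app}.

\medskip
\noindent\textbf{The periodic orbit.}
Let $(f,g)$ be a positive solution of \eqref{eq:EL}. Define $2t$-periodic functions of $u\in\mathbb R$ by
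\[
F_u=\begin{cases}P_uf,&0\le u<t,\\ P_{u-t}\,g,&t\le u<2t,\end{cases}
\qquad
m(u)=\begin{cases}e^{-u}/\alpha,&0\le u<t,\\ e^{-(u-t)}/\beta,&t\le u<2t.\end{cases}
\]
Write $s=s(F_u)$ and $\zeta=\zeta(F_u)$, and let a dot denote $d/du$. Away from the jump times $u\in t\mathbb Z$, the equation $\dot F=Q_aF$ says that
\[
\frac d{du}\log F(\pm1)=e^{-\zeta\mp s}-1,\qquad
\frac d{du}\log F(0)=b(e^\zeta\cosh s-1).
\]
Hence
\begin{equation}\label{eq:ODE}
\dot s=-e^{-\zeta}\sinh s,\qquad
\dot\zeta=e^{-\zeta}\cosh s-1-b(e^\zeta\cosh s-1),\qquad\dot m=-m.
\end{equation}
By \eqref{eq:EL} and $\alpha\beta=r$, the left limit of the triple $(s,\zeta,m)$ at $u=t$ is $\beta^2$ times its value there. Likewise, its left limit at $u=2t$ is $\alpha^2$ times its value there. Therefore
\begin{equation}\label{eq:periodic}
s/m\ \text{ and }\ \zeta/m\ \text{ are continuous and $2t$-periodic.}
\end{equation}

\begin{lemma}\label{lem:weight}
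Let $0<b<1$. There is a continuous $2t$-periodic function $w\ge m/a$ such that $\dot w=bw-m$ away from the jump times, and
\begin{equation}\label{eq:period-integral}
\int_0^{2t}\Bigl(\frac{m^2}6-\frac{1-b}2\,wm\Bigr)du=\frac{\sinh t\cosh d}a\,\Gamma_a(t,d).
\end{equation}
\end{lemma}

\begin{proof}
Since $r<\rho<1$, the numbers
\[
\nu_1=\frac\rho{1-\rho^2}\Bigl(\frac{\rho-r}\alpha+\frac{1-r\rho}\beta\Bigr),\qquad
\nu_2=\frac\rho{1-\rho^2}\Bigl(\frac{1-r\rho}\alpha+\frac{\rho-r}\beta\Bigr)
\]
are positive. Set $aw=m+\nu_1e^{bu}$ on $[0,t)$ and $aw=m+\nu_2e^{b(u-t)}$ on $[t,2t)$. Then $w\ge m/a$ and $\dot w=bw-m$. Continuity at $t$ and at $2t$ amounts to the identities
\[
\beta+\nu_1/\rho=1/\beta+\nu_2,\qquad\alpha+\nu_2/\rho=1/\alpha+\nu_1,
\]
which follow from $\alpha\beta=r$.

From $\alpha^{-2}+\beta^{-2}=2r^{-1}\cosh d$ we get $\int_0^{2t}m^2\,du=2\sinh t\cosh d$, and
\begin{align*}
(1-b)\int_0^{2t}(aw-m)\,m\,du
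&=\Bigl(1-\frac r\rho\Bigr)\Bigl(\frac{\nu_1}\alpha+\frac{\nu_2}\beta\Bigr)
=\frac{2(\rho-r)^2\cosh d+2(\rho-r)(1-r\rho)}{r(1-\rho^2)}\\
&=2\sinh t\cosh d\;R_a(t,d).
\end{align*}
In the last step we used
\[
\frac{(\rho-r)^2}{r(1-\rho^2)}=\frac{\cosh((1-b)t)-1}{\sinh bt},\qquad
\frac{(\rho-r)(1-r\rho)}{r(1-\rho^2)}=\frac{\cosh t-\cosh bt}{\sinh bt}.
\]
The left side of \eqref{eq:period-integral} is thus $a^{-1}\sinh t\cosh d\,\bigl(a/3-(1-b)-R_a\bigr)$, and $a/3-(1-b)=(4a-6)/3$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:global}]
Here $1/2<b<3/4$.

\medskip
\noindent\textbf{Claim I:} if $f$ is even, then $f$ is constant.

In this case $s\equiv0$, and $-\dot\zeta=1-e^{-\zeta}+b(e^\zeta-1)$. The right side vanishes at $\zeta=0$ and has derivative $e^{-\zeta}+be^\zeta\ge2\sqrt b>1$. If $\zeta(f)\ne0$, then $\zeta$ never vanishes and $\dot\zeta/\zeta<-1$. So $|\zeta|/m$ is strictly decreasing, which contradicts \eqref{eq:periodic}. This proves Claim~I.

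\medskip
It remains to exclude $s(f)\ne0$. After a reflection we may assume $s(f)>0$, and then $s>0$ along the whole orbit. Put
\[
h=\frac{\sinh s}s,\qquad N=e^{-\zeta}h-1,\qquad\sigma=\frac sm .
\]
By \eqref{eq:ODE}, $\dot\sigma=-N\sigma$.

\medskip
\noindent\textbf{Claim II:} $\zeta>0$ along the whole orbit.

If $\zeta\le0$ everywhere, then $N>0$ and $\sigma$ is strictly decreasing, contrary to \eqref{eq:periodic}. So $\zeta>0$ at some time. The jumps preserve the sign of $\zeta$, and $\dot\zeta=(1-b)(\cosh s-1)>0$ whenever $\zeta=0$. Hence $\zeta$ stays positive at all later times, and Claim~II follows from periodicity.

\medskip
Let $w$ be given by Lemma~\ref{lem:weight} and put $\Omega=w\sigma$. This function is continuous and periodic, and
\[
\Omega\ge s/a,\qquad\dot\Omega=(b-N)\Omega-s.
\]
Define the $C^1$ function
\begin{equation}\label{eq:T}
T(\Omega)=\begin{cases}\dfrac{\Omega}{1+\Omega^2/12},&0<\Omega\le\sqrt{12},\\[8pt] \sqrt3,&\Omega>\sqrt{12}.\end{cases}
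\end{equation}
We abbreviate $T=T(\Omega)$ and $T'=T'(\Omega)$. Note that $T'\ge0$ and $\mu:=(T-\Omega T')/s\ge0$. Our Lyapunov function is
\[
\Phi=\frac1{\sigma^2}\Bigl(T\,\frac\zeta s-\frac12\Bigr).
\]
By \eqref{eq:periodic}, it is continuous and $2t$-periodic.

\medskip
\noindent\textbf{Claim III:} away from the jump times,
\begin{equation}\label{eq:Lyap}
\dot\Phi<\frac{1-b}2\,wm-\frac{m^2}6 .
\end{equation}

Assuming Claim~III, we integrate over one period and use \eqref{eq:period-integral}. This gives $\Gamma_a(t,d)<0$, contrary to the hypothesis.

To prove the claim, multiply \eqref{eq:Lyap} by $\sigma^2$. We must show that
\[
\Pi:=\frac{1-b}2\,\Omega s-\frac{s^2}6-\sigma^2\dot\Phi>0 .
\]
By \eqref{eq:ODE},
\begin{align*}
\sigma^2\dot\Phi={}&N\Bigl(\frac{2T\zeta}s-1\Bigr)+\frac{T'\zeta}s\bigl((b-N)\Omega-s\bigr)\\
&+\frac Ts\Bigl(e^{-\zeta}(\cosh s+\zeta h)-1-b(e^\zeta\cosh s-1)\Bigr).
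\end{align*}
Substitute $N=e^{-\zeta}h-1$ and sort the terms by their dependence on $\zeta$:
\begin{align*}
\Pi={}&\mathrm I+(1-e^{-\zeta})\Bigl(\frac Ts\cosh s-h\Bigr)+(e^\zeta-1)\,b\,\frac Ts\cosh s\\
&+\zeta\Bigl(T'+(1-b)\frac Ts+a\mu\Bigr)-\zeta e^{-\zeta}\Bigl(\frac{2T}s+\mu\Bigr)h,
\end{align*}
where
\begin{equation}\label{eq:I}
\mathrm I=h-1-\frac{s^2}6+(1-b)\Bigl(\frac{\Omega s}2-\frac Ts(\cosh s-1)\Bigr).
\end{equation}
By Claim~II we have $e^\zeta-1\ge\zeta\ge1-e^{-\zeta}\ge\zeta e^{-\zeta}>0$. The coefficients of $e^\zeta-1$, $\zeta$ and $-\zeta e^{-\zeta}$ above are nonnegative. Consequently
\[
\Pi\ge\mathrm I+(1-e^{-\zeta})\,\mathrm{II},
\]
where
\begin{equation}\label{eq:II}
\mathrm{II}=\frac Ts\bigl(a\cosh s+1-b-2h\bigr)+\mu(a-h)+T'-h .
\end{equation}
Both $\mathrm I$ and $\mathrm{II}$ are positive by Lemma~\ref{lem:T}. This proves Claim~III and the proposition.
\end{proof}

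\subsection{The two-parameter family: one exponent equal to \texorpdfstring{$2$}{2}}
When the target space is $L^2$, the two halves of the orbit merge into one, and a direct argument works for every $c$.

\begin{proposition}\label{prop:even}
Let $0<c<1$, $1<a\le1/(1-c)$ and $0<\theta<1$, and suppose that
\begin{equation}\label{eq:B1theta}
3(1-c)(1-\theta^a)\le2(1+\theta)(1-\theta^b).
\end{equation}
Put $t=-\frac12\log\theta$. If $f>0$ and $P_{2t}f$ is proportional to $f^\theta$, then $f$ is even.
\end{proposition}

\begin{proof}
Suppose not. After a reflection, $s=s(f)>0$. Put $\zeta=\zeta(f)$ and $k=1-c$. For a positive function $F$ with $s(F)>0$, define
\[
U(F)=\frac{F(1)+F(-1)-2F(0)}{F(1)-F(-1)}=\tanh\frac{s(F)}2+\frac{1-e^{-\zeta(F)}}{\sinh s(F)} .
\]
Then $\coth s(F)-kU(F)=2\,\E F/(F(1)-F(-1))$. Hence $P_u$ multiplies $U$ by $e^{-bu}$ and multiplies $\coth s-kU$ by $e^u$. Writing $U=U(f)$ and $U'=U(f^\theta)$, we obtain
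\begin{equation}\label{eq:two-eq}
U'=\theta^bU,\qquad\coth s-\theta\coth\theta s=k(1-\theta^a)U .
\end{equation}
Since $v\coth v$ is increasing, $U>0$.

\medskip
\noindent\emph{Case $\zeta\ge0$.} We have $1-e^{-\theta\zeta}\ge\theta(1-e^{-\zeta})\ge0$ and $\sinh\theta s\le\theta\sinh s$. Together with Lemma~\ref{lem:tanh} and \eqref{eq:two-eq}, this gives
\[
(1-\theta^b)U=U-U'\le\tanh\frac s2-\tanh\frac{\theta s}2<\frac{3k(1-\theta^a)}{2(1+\theta)}\,U,
\]
which contradicts \eqref{eq:B1theta}.

\medskip
\noindent\emph{Case $\zeta<0$.} The inequality $e^{-bu}U<\tanh(se^{-u}/2)$ now holds at $u=0$ and at $u=2t$. Its left side is log-affine in $u$. Its right side is log-concave, because its logarithmic derivative is $-v/\sinh v$ with $v=se^{-u}$. So the inequality holds on all of $[0,2t]$. Since $ak\le1$,
\[
k(1-\theta^a)U=ak\int_0^{2t}e^{-u}e^{-bu}U\,du<\frac1s\int_{\theta s}^s\tanh\frac v2\,dv .
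\]
On the other hand,
\[
(v\coth v)'=\coth v-\frac v{\sinh^2v}>\coth v-\frac1{\sinh v}=\tanh\frac v2 .
\]
Thus $k(1-\theta^a)U<\coth s-\theta\coth\theta s$, which contradicts \eqref{eq:two-eq}.
\end{proof}

\section{Proofs of the main theorems}

\subsection{Proof of Theorem~\ref{thm:A}}
Necessity is Proposition~\ref{prop:local}. Conversely, assume that $\Gamma_a(t,d)\ge0$. Lemma~\ref{lem:sign}(1) forces $a>3/2$. If $a\ge7/4$, then every pair is sharp by \cite[Proposition~6.1]{CFHQW}, which rests on \cite{CLS}.

Let $3/2<a<7/4$, and let $f$ be an extremizer. By Lemma~\ref{lem:EL} and Proposition~\ref{prop:global}, the extremizer $|f|$ is constant. Hence $\|P_t\|_{p\to q}=1$. If $f$ itself were nonconstant, we would have $|P_tf|<P_t|f|$, and $f$ would not be an extremizer. \qed

\subsection{Proof of Corollary~\ref{cor:shape}}
Part (1) follows from Theorem~\ref{thm:A} and Lemma~\ref{lem:sign}(2), with $t_a(d)=\min\{t\ge0:\Gamma_a(t,d)\ge0\}$.

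For (2), let $(t_0,d_0)$ correspond to $(p,q_0)$. By Lemma~\ref{lem:sign},
\[
\Gamma_{3/2}(t_0,d_0)<0=\Gamma_{7/4}(0,0)<\Gamma_{7/4}(t_0,d_0),
\]
and there is a unique $a\in(3/2,7/4)$ with $\Gamma_a(t_0,d_0)=0$. For fixed $p\ge2$, both $t$ and $d=t+\log(p-1)>0$ increase with $q$. So $\Gamma_a(t,d)$ is strictly increasing in $q$, and (2) follows.

For (3), formula \eqref{eq:Gamma0} gives $d_a>0$ with $\Gamma_a(0,-d_a)=0$ and $\partial_d\Gamma_a(0,-d_a)<0$. By evenness, $\partial_t\Gamma_a(0,-d_a)=0$. Hence $\Gamma_a(t_1,t_1-d_a)<0$ for some small $t_1>0$. Choose $p$ with $\log(p-1)$ slightly smaller than $-d_a$. As $q$ runs through $(p,\infty)$, sharpness is decided by the sign of $\Gamma_a(t,t+\log(p-1))$. This function is positive at $t=0$, negative at $t=t_1$, and positive for large $t$. \qed

\subsection{Proof of Theorem~\ref{thm:B}}
We use the following theorem of Oleszkiewicz \cite{Ole}; see also \cite[Theorem~10.18]{OD} and \cite{Z3}. On the two-point space with masses $c$ and $1-c$, for $q>2$ and $0\le\eta\le1$, the operator $\E+\eta(\mathrm{Id}-\E)$ is a contraction from $L^2$ to $L^q$, or equivalently from $L^{q'}$ to $L^2$, if and only if
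\[
\eta^2\le\frac{\sinh(\ell/q)}{\sinh(\ell/q')}.
\]
On even functions, $P_t$ is this operator with $\eta=e^{-at}$. So \eqref{eq:B2} says exactly that $P_t$ is a contraction on even functions, in either of these two senses.

For the pair $(2,q)$ we have $d=t$ and $R_a(t,t)=\tanh t/\tanh bt-1$. Hence \eqref{eq:B1} is the condition $\Gamma_{a,c}(t,t)\ge0$. In view of Proposition~\ref{prop:local}, both \eqref{eq:B1} and \eqref{eq:B2} are necessary.

Conversely, assume both conditions and put $\theta=q'-1=e^{-2t}$. The identity
\[
1+\frac{\tanh t}{\tanh bt}=\frac{2(1-\theta^a)}{(1+\theta)(1-\theta^b)}
\]
shows that \eqref{eq:B1} is equivalent to \eqref{eq:B1theta}. Let $f\ge0$ be an extremizer for the pair $(q',2)$. By Lemma~\ref{lem:EL}, $f>0$ and $P_{2t}f$ is proportional to $f^\theta$. By Proposition~\ref{prop:even}, $f$ is even. Now \eqref{eq:B2} gives $\|P_t\|_{2\to q}=\|P_t\|_{q'\to2}=1$.

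It remains to establish the three cases. If $c\le1/3$, then $a\le3/2<a_c$, and $\Gamma_{a,c}\le-R_a<0$ for every pair. Proposition~\ref{prop:local} gives case (1). From now on let $c>1/3$, so that the right side of \eqref{eq:B1} exceeds $1$.

\emph{Condition \eqref{eq:B1}.} If $b\ge1$, it holds for all $t$. In this case $c\ge1/2$ and $a>4/(1+3c)$. If $b<1$, then $\tanh t/\tanh bt$ decreases from $1/b$ to $1$, since its logarithmic derivative is $2/\sinh2t-2b/\sinh2bt<0$. In both cases, the $t$ satisfying \eqref{eq:B1} form a relatively closed half-line in $(0,\infty)$. It is all of $(0,\infty)$ if and only if $a\ge4/(1+3c)$.

\emph{Condition \eqref{eq:B2}.} It reads $\phi(t)\le at$, where
\[
\phi(t)=\frac12\log\frac{\sinh(\ell/q')}{\sinh(\ell/q)},\qquad
\frac1{q'}=\frac{1+\tanh t}2,\qquad\frac1q=\frac{1-\tanh t}2 .
\]
If $\ell=0$, then $\phi(t)=t$. Otherwise, with $L(v)=\coth v-1/v$,
\[
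\phi'(t)=1+\frac{\ell}{4\cosh^2t}\bigl(L(\ell/q')+L(\ell/q)\bigr).
\]
The function $L$ is positive on $(0,\infty)$, and it is concave there by the classical inequality $\cosh v<(\sinh v/v)^3$. So $\phi'$ is decreasing, and $\phi(t)/t$ decreases from
\[
\phi'(0)=\frac\ell2\coth\frac\ell2=\frac{\ell}{2|2c-1|}
\]
to $1$. Hence the $t$ satisfying \eqref{eq:B2} also form a relatively closed half-line. It is all of $(0,\infty)$ if and only if $a\ge\ell/(2|2c-1|)$.

If $a<a_c$, the two half-lines intersect in $[t_0,\infty)$ for some $t_0>0$, which is case (2). If $a\ge a_c$, every pair $(2,q)$ is sharp, and Gross's theorem gives case (3). \qed

\appendix

\section{Technical inequalities}\label{app}

\subsection{The two terms of the Lyapunov estimate}

\begin{lemma}\label{lem:T}
Let $1/2\le b\le3/4$, $a=1+b$, $s>0$ and $\Omega\ge s/a$. Let $T=T(\Omega)$ be as in \eqref{eq:T}, and put $h=\sinh s/s$ and $\mu=(T-\Omega T')/s$. Then the quantities $\mathrm I$ and $\mathrm{II}$ in \eqref{eq:I} and \eqref{eq:II} are positive.
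\end{lemma}

\begin{proof}
\textbf{Positivity of $\mathrm I$.} Since $h-1-s^2/6>0$ and $0<1-b\le1/2$, it is enough to show that, for all $s,\Omega>0$,
\begin{equation}\label{eq:I-reduced}
2\Bigl(\sinh s-s-\frac{s^3}6\Bigr)+\frac{\Omega s^2}2-T(\cosh s-1)>0 .
\end{equation}
The left side increases in $\Omega$ on $[\sqrt{12},\infty)$, so we may assume $\Omega\le\sqrt{12}$. Put $v=\Omega/s$. After multiplication by $1+\Omega^2/12$, the left side of \eqref{eq:I-reduced} becomes
\[
\frac{s^5}{24}\Bigl(\frac25-v+v^3\Bigr)+\sum_{n\ge3}\frac{s^{2n+1}}{(2n)!}\Bigl(\frac2{2n+1}-v+\frac n3v^2\Bigr).
\]
The first bracket is positive because $v-v^3\le2/(3\sqrt3)<2/5$. The others are positive because their discriminants $1-8n/(6n+3)$ are negative.

\medskip
\noindent\textbf{Positivity of $\mathrm{II}$.} For fixed $s$ and $\Omega$, the derivative of $\mathrm{II}$ in $b$ is $T(\cosh s-1)/s+\mu\ge0$. So it suffices to treat $b=1/2$ under the weaker assumption $\Omega\ge4s/7$. Put
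\[
\Omega_0=\min\{\Omega,\sqrt{12}\},\qquad x=\frac{\Omega_0^2}{12}\in(0,1],\qquad y=\frac s{\Omega_0}.
\]
On both branches of \eqref{eq:T},
\[
\frac Ts=\frac1{y(1+x)},\qquad T'=\frac{1-x}{(1+x)^2},\qquad\mu=\frac{2x}{y(1+x)^2},\qquad s^2=12xy^2 .
\]

Suppose first that $y>7/4$. Then $\Omega>\sqrt{12}$ and $s>6$, so $3h<\frac12\cosh s$. Therefore
\[
\mathrm{II}=\frac{\sqrt3}s\Bigl(\frac32\cosh s+2-3h\Bigr)-h>\frac{\sqrt3\cosh s-\sinh s}s>0 .
\]

Now let $0<y\le7/4$. Expanding $\cosh s$ and $h$ in power series gives
\begin{equation}\label{eq:series}
\frac{y(1+x)^2}x\,\mathrm{II}=1-(3+x)y+\sum_{n\ge1}\frac{12^nx^{n-1}y^{2n}}{(2n+1)!}\,k_n,
\end{equation}
where
\[
k_n=3n-\frac12+\Bigl(3n-\frac52\Bigr)x-(1+x)^2y .
\]
For $n\ge3$ we have $k_n\ge\frac{27}4+3x-\frac74x^2\ge\frac{27}4$. So the terms with $n\ge3$ contribute at least $\frac{12}{35}\cdot\frac{27}4x^2y^6\ge\frac94x^2y^6$, and \eqref{eq:series} is at least
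\[
1-(3+x)y+(5+x)y^2-2(1+x)^2y^3+\frac35xy^4\bigl(11+7x-2(1+x)^2y\bigr)+\frac94x^2y^6 .
\]
The only cubic term in $x$ is $-\frac65x^3y^5$. Bounding it below by $-\frac65x^2y^5$, we arrive at the convex combination
\[
(1-x)\,p_0(y)+(x-x^2)\,p_1(y)+x^2p_2(y),
\]
where
\begin{align*}
p_0(y)&=1-3y+5y^2-2y^3\\
&=\tfrac{11}{32}+\bigl(\tfrac74-y\bigr)\bigl(2y^2-\tfrac32y+\tfrac38\bigr),\\
p_1(y)&=1-4y+6y^2-6y^3+\tfrac{33}5y^4-\tfrac65y^5\\
&=(1-2y)^2+\tfrac12y^2(2-3y)^2+\tfrac65y^4\bigl(\tfrac74-y\bigr),\\
p_2(y)&=1-4y+6y^2-8y^3+\tfrac{54}5y^4-\tfrac{24}5y^5+\tfrac94y^6\\
&=(1-2y)^2(1+2y^2)+y^4\bigl(\tfrac{14}5-\tfrac{24}5y+\tfrac94y^2\bigr).
\end{align*}
The quadratics $2y^2-\frac32y+\frac38$ and $\frac{14}5-\frac{24}5y+\frac94y^2$ have negative discriminants. Hence $p_0$, $p_1$ and $p_2$ are positive on $(0,7/4]$, and $\mathrm{II}>0$.
\end{proof}

\subsection{An inequality for hyperbolic functions}

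\begin{lemma}\label{lem:tanh}
For $0<\theta<1$ and $s>0$,
\[
2(1+\theta)\Bigl(\tanh\frac s2-\tanh\frac{\theta s}2\Bigr)<3\,(\coth s-\theta\coth\theta s).
\]
\end{lemma}

\begin{proof}
We use the partial fraction expansions
\[
\coth s=\frac1s+\sum_{n\ge1}\frac{2s}{s^2+\pi^2n^2},\qquad
\tanh\frac s2=\sum_{n\text{ odd}}\frac{4s}{s^2+\pi^2n^2}.
\]
The sequence $g_n=\pi^4n^4/\bigl((s^2+\pi^2n^2)(\theta^2s^2+\pi^2n^2)\bigr)$ is increasing, and
\begin{align*}
\coth s-\theta\coth\theta s&=\frac{2s(1-\theta^2)}{\pi^2}\sum_{n\ge1}\frac{g_n}{n^2},\\
\tanh\frac s2-\tanh\frac{\theta s}2&=\frac{4s(1-\theta)}{\pi^2}\sum_{n\text{ odd}}\frac{g_n}{n^2}\Bigl(1-\frac{\theta s^2}{\pi^2n^2}\Bigr)
<\frac{4s(1-\theta)}{\pi^2}\sum_{n\text{ odd}}\frac{g_n}{n^2}.
\end{align*}
Write each positive integer as $2^jn$ with $n$ odd and use $g_{2^jn}\ge g_n$. This gives $\sum_{n\ge1}g_n/n^2\ge\frac43\sum_{n\text{ odd}}g_n/n^2$, and the lemma follows.
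\end{proof}

\end{document}
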